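\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ldot}{\mathbin{.}}

\title{A short proof of the slice theorem in infinite dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the general slice theorem of Diez and Rudolph for proper actions of locally convex Lie groups.
The slice is the intersection of a small ball with the image of one normal space under the local addition, and the slice properties are checked directly.
The proof needs neither a tubular neighborhood nor a fiber metric, and it uses properness only through the compactness of the stabilizer.
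A variation of one step shows that, on a Fr\'echet manifold, no invariant metric has to be assumed.
Finally, an example shows that the orbit has to be embedded by the orbit map: it is not enough that it is a submanifold as a subset.
\end{abstract}

\noindent\textbf{Keywords:} slice theorem, infinite-dimensional Lie groups, proper actions, local additions

\noindent\textbf{MSC:} 58B25 (58D19, 22E65)

\tableofcontents

\section{Introduction}

By a theorem of Palais \cite{Palais}, a proper action of a finite-dimensional Lie group has a slice at every point.
Near an orbit, such an action is therefore determined by an action of the compact stabilizer.
In infinite dimensions, slices were constructed by Ebin \cite{Ebin} for the space of Riemannian metrics (see \cite{CorroKordass} for a more concise treatment), and by Subramaniam \cite{Subramaniam} and Diez \cite{Diez} for classes of tame Fr\'echet actions.
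Diez and Rudolph \cite[Theorem~3.5]{DR} established a general slice theorem for locally convex Lie groups.
From it they derived slice theorems for Fr\'echet representations of compact groups and for tame Fr\'echet actions.

We know of no proof in this generality other than the original one, which has two stages.
First, following \cite{Ramras,Subramaniam}, the local addition $\eta$ is shown to be injective on an invariant neighborhood of the entire zero section of the normal bundle of the orbit \cite[Lemma~3.7]{DR}.
This requires a chain of nested neighborhoods, built from an invariant metric on the manifold and an invariant fiber metric on its tangent bundle.
Second, the slice is cut out of the resulting tube, and its properties are verified with the help of general results on proper actions \cite[Lemma~3.8]{DR}.

Our purpose is to show that the first stage can be left out.
This rests on two observations:
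\begin{itemize}
\item
A local addition identifies a tangent vector $X$ homeomorphically with the pair formed by its base point and its end point $\eta(X)$.
Hence $X$ is close to the zero vector at $m$ as soon as these two points are close to $m$, and vectors never have to be measured.
\item
Let $A$ be a small ball around $m$.
For a slice contained in $A$, the slice properties only involve group elements $g$ for which $g \cdot A$ meets $A$.
All these translates stay close to $m$, where $\eta$ is already known to be a diffeomorphism on the normal bundle.
\end{itemize}
Together they give a single implication, \eqref{eq:key} below, which takes the place of the tube.

The idea of working near one point is classical.
It underlies the passage from near-slices to slices in \cite[Section~2.1]{Palais} and the proof in \cite[Section~2.3]{DK}.
Translates are controlled by an invariant metric already in \cite{Ebin,Subramaniam,Ramras,DR}, and our treatment of the normal bundle and of the partial slice is the usual one, as in \cite{DR}.
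What we add is the use of the first observation and the definition of the slice that it permits.

Section~\ref{sec:slices} fixes the terminology.
Section~\ref{sec:general} contains the complete proof of the general slice theorem and uses no result of \cite{DR}.
The remainder is supplementary.
In Section~\ref{sec:noMetric}, we weaken the assumption of invariant metrics to first countability.
In Appendix~\ref{sec:appendix}, we show that the assumption on the orbit has to be understood as it is in \cite{DR}, because the theorem fails under a weaker reading.

\section{Slices}
\label{sec:slices}

Manifolds and Lie groups are Hausdorff and modeled on locally convex spaces, which need not be complete; see \cite{GN} for the calculus.
A submanifold is a subset that is given in suitable charts by a closed linear subspace.
In particular, submanifolds and Lie subgroups carry the relative topology.

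\subsection{Lie group actions}

A \emph{$G$-manifold} is a manifold $M$ with a smooth left action $(g,m) \mapsto g \cdot m$ of a Lie group $G$.
We write $g \ldot X$ for the induced action on the tangent bundle $\pr\colon TM \to M$, and $0_m$ for the zero vector at $m$.
The action is \emph{proper} if compact sets have compact preimages under $(g,m) \mapsto (g \cdot m, m)$.
Taking the preimage of the point $(m,m)$, we see that the stabilizer $G_m$ is then compact.

A Lie subgroup $H \subseteq G$ is \emph{principal} if $G \to G/H$ is a smooth principal bundle.
Suppose that $G_m$ is principal.
We say that \emph{the orbit $G \cdot m$ is a submanifold} if the orbit map $[g] \mapsto g \cdot m$ is a diffeomorphism from $G/G_m$ onto a submanifold of $M$.
This is the sense in which the phrase is explained in \cite{DR} directly after Theorem~3.5, and in which it is verified in both applications given there; see also Appendix~\ref{sec:appendix}.

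\subsection{Linear slices}

\begin{defn}[{\cite[Section~2.2]{DR}}]
A submanifold $S$ of a $G$-manifold $M$ is a \emph{slice} at $m \in S$ if it satisfies the first four of the following conditions, and a \emph{linear slice} if it satisfies all five.
\begin{enumerate}[label=(SL\arabic*), leftmargin=*]
\item $G_m \cdot S \subseteq S$.
\item If $g \cdot S$ meets $S$, then $g \in G_m$.
\item $G_m$ is a principal Lie subgroup, and there is a smooth local section $\chi\colon W \to G$ over an open neighborhood $W$ of $[e]$ in $G/G_m$ for which $(p,s) \mapsto \chi(p) \cdot s$ maps $W \times S$ diffeomorphically onto an open neighborhood of $m$.
\item The set $S_{(G_m)}$ of points of $S$ whose stabilizer is conjugate to $G_m$ is a closed submanifold of $S$.
\item There is a $G_m$-equivariant diffeomorphism onto $S$, sending $0$ to $m$, from an invariant open neighborhood of $0$ in a continuous locally convex representation of $G_m$.
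\end{enumerate}
\end{defn}

\section{Slice Theorem}

\subsection{General slice theorem}
\label{sec:general}

The role of the Riemannian exponential map is played by the following structure.

\begin{defn}[{\cite[Section~42.4]{KM}, \cite[Section~3.1]{DR}}]
Let $U \subseteq TM$ be an open neighborhood of the zero section.
A smooth map $\eta\colon U \to M$ is a \emph{local addition} if $\eta(0_p) = p$ for all $p \in M$ and $\pr \times \eta$ maps $U$ diffeomorphically onto an open subset of $M \times M$.
It is \emph{$G$-equivariant} if $U$ is $G$-invariant and $\eta(g \ldot X) = g \cdot \eta(X)$.
It is \emph{adapted} to a submanifold $O$ with normal bundle $NO \subseteq TM|_O$ if its restriction to $U \cap NO$ is a local diffeomorphism at each point of the zero section.
\end{defn}

\begin{thm}[General slice theorem, {\cite[Theorem~3.5]{DR}}]
\label{thm:general}
Let $G$ act properly on $M$ and let $m \in M$.
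Suppose that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $G_m$ is a principal Lie subgroup of $G$;
\item the orbit $O = G \cdot m$ is a locally closed submanifold, and its normal bundle $NO$ is given as a smooth $G$-invariant subbundle of $TM|_O$;
\item $M$ has a $G$-equivariant local addition $\eta\colon U \to M$ adapted to $O$;
\item the topology of $M$ is induced by a $G$-invariant metric $d$, and that of the fibers of $TM$ by a $G$-invariant fiber metric $\rho$.
\end{enumerate}
Then there is a linear slice at $m$.
\end{thm}

\begin{proof}
Put $H = G_m$ and $N = N_m O$.
By (iii), $\eta$ maps some open neighborhood $\Omega$ of $0_m$ in $U \cap NO$ diffeomorphically onto an open subset of $M$.
Since $\pr \times \eta$ is a homeomorphism onto its image and sends $0_m$ to $(m,m)$, there is a neighborhood $B$ of $m$ such that, for $X \in U \cap NO$,
\begin{equation}
\label{eq:ends}
\pr(X) \in B \ \text{ and } \ \eta(X) \in B \quad\Longrightarrow\quad X \in \Omega .
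\end{equation}
Choose $\varepsilon > 0$ such that $B$ contains the $d$-ball of radius $3\varepsilon$ around $m$, and let $A$ be the open ball of radius $\varepsilon$ around $m$.
Then $g \cdot A$ is the $\varepsilon$-ball around $g \cdot m$.
Hence $A$ is $H$-invariant and
\begin{equation}
\label{eq:star}
(g \cdot A) \cap A \neq \emptyset \quad\Longrightarrow\quad g \cdot A \subseteq B .
\end{equation}
We define
\[
D = \{ X \in U \cap N : \eta(X) \in A \}, \qquad S = \eta(D).
\]
The set $D$ is an $H$-invariant open neighborhood of $0$ in $N$.
For $X \in D$, the base point $g \cdot m$ and the end point $g \cdot \eta(X)$ of $g \ldot X$ both lie in $g \cdot A$.
Thus \eqref{eq:ends} and \eqref{eq:star} give
\begin{equation}
\label{eq:key}
(g \cdot A) \cap A \neq \emptyset \quad\Longrightarrow\quad g \ldot D \subseteq \Omega .
\end{equation}
In particular, $D \subseteq \Omega$.
We now check that $S$ is a linear slice.
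\begin{enumerate}[label=(SL\arabic*), leftmargin=*]
\item
This holds because $D$ is $H$-invariant and $\eta$ is equivariant.

\item
Let $g \cdot \eta(X) = \eta(Y)$ with $X, Y \in D$.
This point lies in $(g \cdot A) \cap A$, so $g \ldot X \in \Omega$ by \eqref{eq:key}.
As $\eta$ is injective on $\Omega$, we get $g \ldot X = Y$.
Comparing base points yields $g \cdot m = m$.

\item
Identify $G/H$ with $O$ by (ii).
By (i), there is a smooth map $\chi\colon W \to G$ on an open neighborhood $W \subseteq O \cap A$ of $m$ in $O$ with $\chi(p) \cdot m = p$ and $\chi(m) = e$.
The map $(p,X) \mapsto \chi(p) \ldot X$ is a diffeomorphism $W \times N \to NO|_W$, with inverse $Y \mapsto \bigl(\pr Y, \chi(\pr Y)^{-1} \ldot Y\bigr)$.
By \eqref{eq:key}, it maps the open set $W \times D$ into $\Omega$, because $p \in (\chi(p) \cdot A) \cap A$.
Composing with $\eta$, we find that
\[
W \times D \to M, \qquad (p, X) \mapsto \chi(p) \cdot \eta(X)
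\]
is a diffeomorphism onto an open neighborhood of $m$.
Its restriction to $\{m\} \times D$ shows that $S$ is a submanifold and that $\eta\colon D \to S$ is a diffeomorphism.
Substituting $s = \eta(X)$ gives (SL3).

\item
Let $s \in S_{(H)}$.
By (SL2), $G_s$ is a closed subgroup of $H$.
The Lie group $H$ is compact, and hence finite-dimensional.
Being conjugate to $H$, its subgroup $G_s$ has the same dimension and the same finite number of components, so $G_s = H$.
Conversely, every $H$-fixed point of $S$ has stabilizer $H$ by (SL2).
Thus $S_{(H)} = \eta(D \cap N^H)$, where $N^H$ is the closed linear subspace of $H$-fixed vectors.
This is a closed submanifold of $S$.

\item
The group $H$ acts linearly and continuously on $N$, and $\eta\colon D \to S$ is the required diffeomorphism.
\qedhere
\end{enumerate}
\end{proof}

\begin{remark}
The fiber metric $\rho$ was not used.
Properness entered only in (SL4), through the compactness of $G_m$.
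The other four properties thus hold for non-proper actions as well.
\end{remark}

\subsection{Slice theorem without invariant metrics}
\label{sec:noMetric}

The metric $d$ served only to produce a $G_m$-invariant open neighborhood $A$ of $m$ satisfying \eqref{eq:star}.
Properness produces one too, by a sequence argument familiar from finite dimensions \cite[Section~2.3]{DK}.

\begin{lemma}
\label{lem:star}
Let $G$ act properly on a first countable manifold $M$, and let $B$ be a neighborhood of $m \in M$.
Then \eqref{eq:star} holds for some $G_m$-invariant open neighborhood $A$ of $m$.
\end{lemma}

\begin{proof}
Let $(C_n)$ be a decreasing base of open neighborhoods of $m$.
Since $G_m$ is compact and fixes $m$, the invariant open sets $A_n = G_m \cdot C_n$ form such a base as well.
Suppose that \eqref{eq:star} fails for every $A_n$.
Then there are $g_n \in G$ and $x_n, y_n \in A_n$ with $g_n \cdot x_n \in A_n$ and $g_n \cdot y_n \notin B$.
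The pairs $(g_n \cdot x_n, x_n)$ and their limit $(m,m)$ form a compact set.
By properness, a subnet of $(g_n)$ therefore converges to some $g \in G$.
Along this subnet,
\[
\lim g_n \cdot y_n = g \cdot m = \lim g_n \cdot x_n = m ,
\]
which contradicts $g_n \cdot y_n \notin B$.
\end{proof}

Using this set $A$ in the proof of Theorem~\ref{thm:general}, with no other change, we obtain a stronger statement.

\begin{thm}[Slice theorem without invariant metrics]
Let $G$ act properly on a first countable manifold $M$, for instance on a Fr\'echet manifold.
If conditions \textup{(i)--(iii)} of Theorem~\ref{thm:general} hold at $m$, then there is a linear slice at $m$.
\end{thm}

In \cite[Sections~3.2 and~3.3]{DR}, condition (iv) is verified by averaging seminorms in the linear case and by constructing a path-length metric in the tame case.
Both steps can therefore be omitted.

\appendix
\section{Embedded Orbits}
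\label{sec:appendix}

For a proper action on a metrizable manifold, the orbit map $G/G_m \to G \cdot m$ is a smooth homeomorphism.
One might hope that it is automatically a diffeomorphism once the \emph{subset} $G \cdot m$ is a submanifold, and a sentence in the proof of \cite[Lemma~3.8]{DR} can be read as saying so.
We show that this is false, and that Theorem~\ref{thm:general} fails if (ii) is weakened in this way.
The use of incomplete algebras that are not closed under the exponential series goes back to Gl\"ockner \cite{Gloeckner}.
The next lemma is an instance of Liouville's method of descent; see \cite{Rosenlicht}.

Give the algebra $\R[[x]]$ of formal power series the topology of coefficientwise convergence, and let $\delta$ be a translation-invariant metric inducing it.
Let $\mathcal{A}$ be the smallest unital subalgebra that contains $x$ and that contains, with each element $u$ of constant term $1$, the series $\log u$ and $u^t = \exp(t \log u)$ for all $t \in \R$.

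\begin{lemma}
\label{lem:exp}
The series $e^x$ does not belong to $\mathcal{A}$.
\end{lemma}

\begin{proof}
For a field $\R \subseteq K \subseteq \R((x))$ closed under differentiation, let $L(K)$ be the real span of the quotients $u'/u$ with $u \in K^\times$.
Call $K$ \emph{admissible} if $1 \notin L(K)$.
Clearly, $\R$ is admissible.
We claim that $K(y)$ is admissible whenever $K$ is admissible and $y \in \R((x))$ satisfies
\begin{equation}
\label{eq:ode}
y' = a y + b, \qquad a \in L(K), \quad b \in K .
\end{equation}
Suppose, to the contrary, that $1 = \sum_i c_i \, u_i'/u_i$ with $c_i \in \R$ and $u_i \in K(y)^\times$.

If $y$ is algebraic over $K$, take the trace.
The trace of $u_i'/u_i$ is $v_i'/v_i$, where $v_i \in K^\times$ is the norm of $u_i$.
So the positive integer $[K(y):K]$ lies in $L(K)$, a contradiction.

If $y$ is transcendental over $K$, write each $u_i$ as an element of $K^\times$ times a quotient of monic polynomials in $y$.
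For a monic polynomial $q$ of degree $n$, equation \eqref{eq:ode} shows that $q' - naq$ has degree less than $n$.
Thus $q'/q$, viewed as a rational function of $y$, has the value $na \in L(K)$ at $y = \infty$.
Evaluating the assumed relation at $y = \infty$ gives $1 \in L(K)$, again a contradiction.
This proves the claim.

The series $x$, $\log u$ and $u^t$, for a power series $u \in K$ of constant term $1$, satisfy equations of the form \eqref{eq:ode}.
Each element of $\mathcal{A}$ involves only finitely many such adjunctions, and so it lies in an admissible field.
The series $e^x$ lies in none, since $(e^x)'/e^x = 1$.
\end{proof}

\begin{prop}
There is a free, transitive and proper Lie group action that has no slice, although conditions \textup{(i)}, \textup{(iii)} and \textup{(iv)} of Theorem~\ref{thm:general} hold, with $O = M$ and with $NO$ the zero section of $TM$.
\end{prop}

\begin{proof}
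Let $E \subseteq \mathcal{A}$ be the ideal of series with constant term $0$.
Let $M$ be the affine space $1 + E$, and put $G = \log M \subseteq E$.
As $M$ is closed under products and real powers, $G$ is a linear subspace, and hence a Lie group under addition.
It acts on $M$ by $f \cdot u = e^f u$.
Each coefficient of $e^f u$ is a polynomial in finitely many coefficients of $f$ and $u$.
The iterated directional derivatives are products of $e^f \in M$ with elements of $E$, and so they lie in $E$.
Hence the action is smooth.
The homeomorphism $\log\colon M \to G$ turns it into the translation action of $G$ on itself.
It is therefore free, transitive and proper, and (i) holds.

On $TM = M \times E$, the map $\eta(u,v) = u + v$ is an equivariant local addition, and it restricts to the identity on the zero section.
This gives (iii).
Condition (iv) holds with
\[
d(u_1, u_2) = \delta(\log u_1, \log u_2), \qquad \rho_u(v_1, v_2) = \delta(v_1/u, v_2/u).
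\]

By transitivity, it suffices to exclude a slice at $1$.
Such a slice would equal $\{1\}$ by (SL2).
By (SL3), the orbit map $f \mapsto e^f$ would then be a local diffeomorphism at $0$.
Its derivative at $0$ is the inclusion $G \to E$.
This inclusion is not surjective, because $x \in E$, while $x \notin G$ by Lemma~\ref{lem:exp}.
\end{proof}

The manifold in this example is modeled on a metrizable space that is not complete.
We do not know whether there is such an example in the Fr\'echet category.

\end{document}
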